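\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\oE}{\overline{\mathcal E}}
\newcommand{\uE}{\underline{\mathcal E}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\sP}{\mathsf P}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The Iwatsuka Hamiltonian at thresholds]{Spectral shift of the Iwatsuka Hamiltonian at thresholds: all decay rates and a bounded remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

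\begin{abstract}
We consider the Iwatsuka Hamiltonian $H_0$ with a monotone magnetic field which approaches its limit like $x^{-M}$, and a real potential $V$ which decays at infinity with exponent $m>2$. We determine the behavior of the spectral shift function of the pair $(H_0+V,H_0)$ on both sides of a threshold, for all $m$ and $M$ and without a sign condition on $V$. For smooth potentials we show that it equals an explicit phase-space volume up to a bounded term. When $m\le M$ this requires a generic condition on the angular profile of $V$, and an example shows that the condition cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Context and motivation}
A planar magnetic field $b=b(x)$ derives from the vector potential $(0,a(x))$, where $a(x)=\int_0^xb$. The operator
\[
H_0=-\partial_x^2+(-i\partial_y-a(x))^2\quad\text{in }L^2(\R^2)
\]
is named after Iwatsuka, who gave conditions for its spectrum to be absolutely continuous \cite{Iw}. We suppose throughout that
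\begin{equation}\label{b1}
b\in C^\infty(\R),\qquad b'\ge0,\qquad \lim_{x\to\pm\infty}b(x)=b_\pm,\qquad 0<b_-<b_+<\infty .
\end{equation}

\emph{Fiber decomposition.} The Fourier transform in $y$ turns $H_0$ into the direct integral of the operators $h(k)=-\partial_x^2+(a(x)-k)^2$, $k\in\R$. Their eigenvalues $E_1(k)<E_2(k)<\cdots$ are simple and analytic in $k$. With $\Lambda_n=2n-1$, the band function $E_n$ increases from $\uE_n=\Lambda_nb_-$ to $\oE_n=\Lambda_nb_+$, see \cite{Iw,MaPu}. These limits are the \emph{thresholds}. The way $E_n$ approaches $\oE_n$ depends on the way $b$ approaches $b_+$, and we assume that for some $M,\beta>0$
\begin{equation}\label{b2}
\lim_{x\to+\infty}x^M(b_+-b(x))=\beta,\qquad |b^{(j)}(x)|\le C_jx^{-M-j}\quad(x\ge1,\ j\ge1).
\end{equation}

A potential $V$ decaying with exponent $m$ may produce eigenvalues which accumulate at the thresholds. In the spectral gaps their leading asymptotics was found by Shirai \cite{Sh1} and Miranda \cite{Mi}, following the work of Raikov on constant fields \cite{Ra}. For $m>2$ the spectral shift function (SSF) extends the counting function to the continuous spectrum. It was studied by Miranda and Popoff \cite{MP}, for $b_+-b(x)=x^{-M}$ near $+\infty$ and $V$ of fixed sign. They proved that it is bounded near $\oE_n$ if $m>M+2$ (Theorem 4.3 there), and they found its leading term on one side of $\oE_n$ if $m<M$ (Theorem 4.4 there). As far as we know, the range $M\le m\le M+2$, potentials of variable sign and the size of the remainder have not been treated since. Related results concern flat Iwatsuka fields \cite{MP2}, the half-plane \cite{BM}, and sign-changing perturbations of a constant field in $\R^3$ \cite{BLM}.

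\subsection{Description of the main results of the article}
Theorem \ref{T1} states that near a threshold the SSF is a phase-space volume plus $O(1)$. It holds for all $m>2$ and $M>0$, on both sides of the threshold, and for $V$ of any sign. Theorem \ref{T2} extracts the leading term, with an explicit constant, for merely measurable potentials. The orders of magnitude at distance $\lambda$ from $\oE_n$ are as follows.
\[
\begin{array}{c|ccc}
 & m\le M & M<m<M+2 & m\ge M+2\\ \hline
\text{above }\oE_n & \lambda^{-2/m} & 1 & 1\\
\text{below }\oE_n & \lambda^{-2/m} & \lambda^{-(M+2-m)/M} & 1
\end{array}
\]
Theorem \ref{T3} removes the sign condition from \cite[Theorem 4.4]{MP}. Proposition \ref{sharp} shows that the remainder in Theorem \ref{T1} is optimal and that its generic hypothesis cannot be omitted. Theorem \ref{T4} covers the lower thresholds, and also coinciding thresholds, which are excluded in \cite{MP}. We do not treat fields which converge faster than every power of $x$.

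In Sections \ref{S2} and \ref{S4} we reduce the problem to a one-dimensional pseudodifferential operator. Effective Hamiltonians of this kind appear in \cite{Sh2,Mi,MP}; here they must be correct to subprincipal order. In Section \ref{S5} we cut phase space into boxes and prove a sharp Weyl law in each box. This is Ivrii's multiscale method \cite{Iv}, see also \cite{So}, which gives bounded remainders near the Landau levels of a constant field \cite[Section 6.3]{Iv2}. In our problem the energy curve crosses an unbounded number of boxes, so the local errors cannot simply be added. In Section \ref{S6} we transport them along the curve to a bounded number of boxes. The transport uses the vanishing of the trace of a commutator, in the spirit of Robert's trace formula \cite{Ro}.

\section{Asymptotics of the band functions and of the eigenfunctions}\label{S2}
Fix $n$. Let $u(\cdot,k)$ be a real normalized eigenfunction of $h(k)$ for $E_n(k)$, analytic in $k$, and set
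\[
x_k=a^{-1}(k),\qquad e_n=E_n-\oE_n,\qquad \gamma=\Lambda_n\beta,\qquad \phi_k(t)=u(x_k+t,k).
\]
A dilation of the plane reduces all our statements to the case $b_+=1$. \emph{We assume $b_+=1$ in this section and in all the proofs.} Then $x_k/k\to1$ as $k\to+\infty$.

\subsection{Estimates in the fibers}
\begin{lemma}\label{L1}
For every $l$ we have $E_l'>0$ on $\R$. For all $j$ and $N$, the quantities $E_n^{(j)}(k)$ and $\|\jb{x-x_k}^N\partial_k^ju(\cdot,k)\|$ are bounded on $k\ge1$.
\end{lemma}
\begin{proof}
The first assertion follows by an argument of \cite{MaPu}. Let $u_l$ be the $l$-th eigenfunction and $Y=(\partial_xu_l)^2+(E_l-(a-k)^2)u_l^2$. Then $Y$ vanishes at infinity and $Y'=-2b(a-k)u_l^2$, so $Y>0$. The Feynman--Hellmann formula gives $E_l'=\int Y'/b=\int Yb'/b^2>0$.

Put $t=x-x_k$. For $k\ge1$, $E_n(k)$ is uniformly separated from the other eigenvalues, and $b_-|t|\le|a(x)-k|\le|t|$. Hence the usual weighted energy identity shows that a solution of $(h(k)-E_n)f=g$ in the domain of $h(k)$ satisfies
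\begin{equation}\label{res}
\|\jb t^Nf\|+\|\jb t^Nf'\|\le C_N\big(\|\jb t^Ng\|+|(f,u)|\big).
\end{equation}
Differentiate $(h(k)-E_n)u=0$ and $\|u\|^2=1$ in $k$, $j$ times. The scalar product of the first equation with $u$ bounds $E_n^{(j)}$, and the second equation bounds $(\partial_k^ju,u)$, in terms of lower derivatives. Then \eqref{res} closes an induction on $j$.
\end{proof}

Let $\tilde b$ be a field satisfying \eqref{b1} which equals $b$ on $[0,\infty)$ and is constant near $-\infty$. We mark with a tilde the objects attached to it. Let $\Psi$ be the real normalized eigenfunction of $-\partial_t^2+t^2$ with eigenvalue $\Lambda_n$.

\begin{lemma}\label{L2}
With suitable signs of the eigenfunctions, for $k\ge1$ and all $j,N\ge0$:
\begin{enumerate}
\item[(i)] $\partial_k^j(\tilde\phi_k-\Psi)=O(k^{-M-j})$ in the Schwartz space, and $\int t\tilde\phi_k^2\,dt=O(k^{-M-1})$;
\item[(ii)] $\|\jb x^N\partial_k^j(u-\tilde u)\|=O(k^{-\infty})$;
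\item[(iii)] $e_n^{(j)}=O(k^{-M-j})$, and $k^Me_n\to-\gamma$, $k^{M+1}e_n'\to M\gamma$ as $k\to+\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $b=\tilde b$. In the variable $t$ the fiber operator is $L_k=-\partial_t^2+\alpha^2$, with $\alpha=\int_0^tb(x_k+t')dt'$. By \eqref{b2} and Peetre's inequality, $\partial_t^i\partial_k^j(\alpha-t)$ is bounded by $k^{-M-j}$ times a polynomial in $|t|$. In particular the differential equation upgrades \eqref{res} to all the Schwartz seminorms.

Since $(L_k-\Lambda_n)\Psi=O(k^{-M})$, the spectral theorem and \eqref{res} give $e_n=O(k^{-M})$ and $\phi_k-\Psi=O(k^{-M})$. For $j\ge1$ we have
\[
(L_k-E_n)\partial_k^j\phi_k=\sum_{i=1}^j\binom ji\big(E_n^{(i)}-\partial_k^i(\alpha^2)\big)\partial_k^{j-i}\phi_k ,
\]
and the induction of Lemma \ref{L1} now gives the bound $O(k^{-M-j})$ for $E_n^{(j)}$ and $\partial_k^j\phi_k$. Next, $e_n(\phi_k,\Psi)=((\alpha^2-t^2)\phi_k,\Psi)$, $k^M(\alpha^2-t^2)\to-2\beta t^2$ and $\int t^2\Psi^2=\Lambda_n/2$. Thus $k^Me_n\to-\gamma$, and the limit for $e_n'$ follows by interpolation. The bound on the first moment follows from $e_n'=-2\int\alpha\phi_k^2$ and $|\alpha-b(x_k)t|\le C\jb t^{M+3}k^{-M-1}$.

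In general, $h(k)-\tilde h(k)$ is a potential which is $O(\jb t^2)$ and is supported in $x\le0$. So $\tilde u$ is a quasi-mode of $h(k)$ with error $O(k^{-\infty})$, and $|E_n-\tilde E_n|+\|u-\tilde u\|=O(k^{-\infty})$. Interpolation with the bounds of Lemma \ref{L1} extends this to all derivatives and weights, which proves (ii) and (iii).
\end{proof}

\subsection{Compression of a potential to one band}
Write $z=(k,y)$ and $\hbar(z)=\jb k^{-1}\jb z^{-1}$. For a weight $\rho$, let $S(\rho)$ be the class of symbols such that
\[
|\partial_k^i\partial_y^jf|\le C_{ij}\,\rho\,\jb k^{-i}\jb z^{-j}.
\]
The operator $f^w$ has kernel $(2\pi)^{-1}\int e^{-i(k-k')y}f(\frac{k+k'}2,y)\,dy$. The metric $dk^2/\jb k^2+dy^2/\jb z^2$ is slowly varying and temperate, so we may use the following facts \cite[Sections 18.5--18.6]{Ho}, \cite[Chapter 9]{DS}.
\begin{itemize}
\item Symbols in $S(1)$ give bounded operators.
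\item For $f_i\in S(\rho_i)$, the $N$-th remainder in the expansion of the symbol of $f_1^wf_2^w$ lies in $S(\rho_1\rho_2\hbar^N)$.
\item A symbol whose derivatives of all orders are integrable gives a trace class operator, and $\Tr f^wg^w=(2\pi)^{-1}\int fg$.
\end{itemize}
The corresponding bounds depend on finitely many seminorms.

Let $\cS^d$ be the class of functions on $\R^2$ with $|\partial^\alpha F(x,y)|\le C_\alpha\jb{(x,y)}^{d-|\alpha|}$. For $F\in\cS^d$ set
\begin{equation}\label{Fn}
F_n(k,y)=\Big(F+\frac{\Lambda_n}{4b_+}\Delta F\Big)(x_k,y).
\end{equation}
Let $U:L^2(\R)\to L^2(\R^2)$ be the isometry $Uf=(2\pi)^{-1/2}\int e^{iky}u(x,k)f(k)\,dk$.

\begin{proposition}\label{symb}
Let $\chi_1,\chi_2$ be real smooth functions of $k$, equal to $0$ for $k\le1$ and to $1$ for $k\ge3$. If $F\in\cS^d$, $d\in\R$, then $\chi_1U^*FU\chi_2=\sigma^w$ on Schwartz functions, where $\sigma\in S(\jb z^d)$ and
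\[
|\sigma-\chi_1\chi_2F_n|\le C\jb z^d\,\hbar\,\big(\jb k^{-M}+\jb z^{-1}\big).
\]
\end{proposition}
\begin{proof}
Computing the Weyl symbol from the kernel, we find
\begin{gather*}
\sigma(k,y)=\iint F(x_k+t,y+\eta)\,\Omega_k(t,\eta)\,dt\,d\eta,\\
\Omega_k(t,\eta)=\frac1{2\pi}\int e^{-is\eta}(\chi_1u)(x_k+t,k+\tfrac s2)\,(\chi_2u)(x_k+t,k-\tfrac s2)\,ds .
\end{gather*}
This vanishes for $k\le1$. By Lemmas \ref{L1} and \ref{L2}(ii), a product of the two factors in which one $u$ is replaced by $u-\tilde u$ decays rapidly in both $k+\frac s2$ and $k-\frac s2$. This is true with all derivatives in $(k,s)$ at fixed $x$, in every weighted space $L^1(\jb x^Ndx)$. Such terms contribute to $\sigma$ an element of $S(\jb k^{-N}\jb z^d)$ for all $N$. So we may assume $b=\tilde b$.

The eigenfunctions in $\Omega_k$ are $\phi_{k\pm s/2}(t_\pm)$, where $t_\pm=t+x_k-x_{k\pm s/2}$. The number $t$ lies between $t_+$ and $t_-$, and $|t_+-t_-|\ge|s|$, so the product decays rapidly in $(t,s)$. For $|s|\le k$ and large $k$ the cutoffs equal $1$, and $t_\pm-(t\mp\frac s2)$ is a symbol of order $-M$ in $k$ with polynomial growth in $s$. Lemma \ref{L2}(i) therefore gives
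\[
\partial_k^j(\Omega_k-\Omega_\infty)=O(k^{-M-j})\quad\text{in the Schwartz space of }\R^2,
\]
where $\Omega_\infty$ is the Wigner function of $\Psi$. It follows that $\sigma\in S(\jb z^d)$.

We have $\iint\Omega_k=\chi_1\chi_2$ and $\iint t\,\Omega_k=\chi_1\chi_2\int t\phi_k^2=O(k^{-M-1})$. For $k>3$ we have $\iint\eta\,\Omega_k=0$, because $(u(\cdot,k+\frac s2),u(\cdot,k-\frac s2))$ is even in $s$. The moments of $\Omega_\infty$ against $t^2$, $\eta^2$ and $t\eta$ are $\Lambda_n/2$, $\Lambda_n/2$ and $0$. Taylor's formula for $F$ at $(x_k,y)$ thus gives $\sigma-\chi_1\chi_2F_n=O(\jb z^{d-1}k^{-M-1}+\jb z^{d-3})$ for $k\ge1$.
\end{proof}

\section{The spectral shift function}\label{S3}
Let $V$ be a real measurable function such that
\begin{equation}\label{V}
|V(x,y)|\le C\jb{(x,y)}^{-m},\qquad m>2,
\end{equation}
and let $H=H_0+V$. By the diamagnetic inequality $|V|^{1/2}(H_0+1)^{-1}$ is Hilbert--Schmidt, so the resolvents of $H$ and $H_0$ differ by a trace class operator. The SSF $\xi=\xi(\cdot;H,H_0)$ is the function which vanishes near $-\infty$ and satisfies
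\[
\Tr(\varphi(H)-\varphi(H_0))=\int\xi(E)\varphi'(E)\,dE,\qquad\varphi\in C_0^\infty(\R).
\]
It is nondecreasing with respect to the perturbation and additive under orthogonal sums. In a gap of $\sigma(H_0)$ it is an integer-valued step function whose jumps are at the eigenvalues of $H$ \cite[Chapter 8]{Ya}. All statements about $\xi$ are understood outside a null set of energies. Except in Theorem \ref{T4}, we assume
\begin{equation}\label{iso}
\oE_n\ne\uE_l\quad\text{for all }l .
\end{equation}

We say that $V$ has the \emph{profile} $\omega$ if $\omega$ is continuous and $r^mV(r\cos\theta,r\sin\theta)\to\omega(\theta)$ uniformly as $r\to\infty$. If $V\in\cS^{-m}$, then $\omega$ is smooth. For $|\theta|<\pi/2$ put
\[
\nu(\theta)=\gamma(\cos\theta)^{-M}\ \text{ if }m=M,\qquad \nu(\theta)=0\ \text{ if }m<M .
\]
When $m\le M$ we use the following condition.
\begin{enumerate}
\item[(G)] $V$ has a profile $\omega$, and the zeros of $\omega-\nu$ in $(-\frac\pi2,\frac\pi2)$ are simple. If $m<M$, then also $\omega(\pm\frac\pi2)\ne0$.
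\end{enumerate}
By Sard's theorem, any smooth profile satisfies (G) after the addition of almost any constant. For $m<M$, every profile without zeros satisfies it. With $V_n$ as in \eqref{Fn}, define
\[
\cW_n(s)=\frac1{2\pi}\iint_{\R^2}\big(\one_{\{e_n(k)+V_n(k,y)>s\}}-\one_{\{e_n(k)>s\}}\big)\,dk\,dy .
\]

\begin{theorem}\label{T1}
Assume \eqref{b1}, \eqref{b2} and \eqref{iso}. Let $V\in\cS^{-m}$ be real, with $m>2$. If $m\le M$, assume also \textup{(G)}. Then
\[
\xi(\oE_n+s)=\cW_n(s)+O(1)\qquad\text{as }s\to0\text{ from either side}.
\]
\end{theorem}

No smoothness of $V$ is needed for the leading term.

\begin{theorem}\label{T2}
Assume \eqref{b1}, \eqref{b2}, \eqref{V} and \eqref{iso}, and let $\lambda\downarrow0$.
\begin{enumerate}
\item[(i)] If $m>M$, then $\xi(\oE_n+\lambda)=O(1)$. If $m\ge M+2$, then also $\xi(\oE_n-\lambda)=O(1)$.
\item[(ii)] If $M<m<M+2$ and $V$ has the profile $\omega$, then
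\[
\lambda^{\frac{M+2-m}M}\,\xi(\oE_n-\lambda)\to\frac{b_+\gamma^{(2-m)/M}}{2\pi M}\int_{-\pi/2}^{\pi/2}\omega(\theta)(\cos\theta)^{m-2}d\theta .
\]
\item[(iii)] If $m\le M$ and $V$ has the profile $\omega$, then
\begin{align*}
\lambda^{2/m}\xi(\oE_n+\lambda)&\to\frac{b_+}{4\pi}\int_{-\pi/2}^{\pi/2}(\omega-\nu)_+^{2/m}\,d\theta,\\
\lambda^{2/m}\xi(\oE_n-\lambda)&\to\frac{b_+}{4\pi}\int_{-\pi/2}^{\pi/2}\big(\nu^{2/m}-(\nu-\omega)_+^{2/m}\big)\,d\theta .
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
By (ii), the exponent $M+2$ in (i) is sharp. By (iii), when $m=M$ the singularity of order $\lambda^{-2/m}$ above the threshold appears exactly when $\omega(\theta)\cos^M\theta$ exceeds $\Lambda_n\beta$ for some $|\theta|<\pi/2$. Unlike in the case $m<M$, the constants then depend on $n$.
\end{remark}

For $m<M$ the profile can be replaced by the volume condition used in \cite{MP}. Set $N_0(\lambda,f)=(2\pi)^{-1}\vol\{(x,y):x>0,\ f(x,y)>\lambda\}$.

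\begin{theorem}\label{T3}
Assume \eqref{b1}, \eqref{b2} and \eqref{iso}. Let $V\in\cS^{-m}$ be real, with $2<m<M$. Fix one of the signs $\pm$, and suppose that
\begin{equation}\label{hom}
\lim_{\epsilon\downarrow0}\limsup_{\lambda\downarrow0}\lambda^{2/m}\big(N_0((1-\epsilon)\lambda,\pm V)-N_0((1+\epsilon)\lambda,\pm V)\big)=0 .
\end{equation}
Then $\xi(\oE_n\pm\lambda)=\pm b_+N_0(\lambda,\pm V)+o(\lambda^{-2/m})$ as $\lambda\downarrow0$.
\end{theorem}

\begin{proposition}\label{sharp}
Assume \eqref{b1}, \eqref{b2}, $2<m\le M$ and $\oE_n<\uE_{n+1}$.
\begin{enumerate}
\item[(i)] If $V$ is as in Theorem \ref{T1} and $\omega>\nu$ somewhere in $(-\frac\pi2,\frac\pi2)$, then $\xi(\oE_n+\lambda)-\cW_n(\lambda)$ has no limit as $\lambda\downarrow0$.
\item[(ii)] Let $\epsilon(\lambda)>0$ tend to $0$ with $\lambda$. There is a real $V\in\cS^{-m}$ with a profile such that $\xi(\oE_n+\lambda)-\cW_n(\lambda)$ is not $O(\epsilon(\lambda)\lambda^{-2/m})$.
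\end{enumerate}
\end{proposition}

Finally, suppose that $b(-x)-b_-$ satisfies the analogue of \eqref{b2}, with constants $M'$ and $\beta'$. Define $\cW_l'$ like $\cW_n$, with $l,\uE_l,b_-$ in place of $n,\oE_n,b_+$. Let (G$'$) be the condition (G) for the data $M'$, $\Lambda_l\beta'$ and $-\omega(\theta+\pi)$.

\begin{theorem}\label{T4}
Assume \eqref{b1} and this hypothesis at $-\infty$. Let $V\in\cS^{-m}$ be real, $m>2$, and assume \textup{(G$'$)} if $m\le M'$. If $\uE_l$ is not an upper threshold, then $\xi(\uE_l+s)=\cW_l'(s)+O(1)$ as $s\to0$. If $\uE_l=\oE_n$ and the hypotheses of Theorem \ref{T1} other than \eqref{iso} hold as well, then $\xi(\oE_n+s)=\cW_n(s)+\cW_l'(s)+O(1)$.
\end{theorem}

\section{A preliminary reduction to one band}\label{S4}
Let $e$ be a smooth negative nondecreasing function, equal to $e_n$ for $k\ge1$ and constant for $k\le0$. Put $\mu_0=\jb{k_+}^{-M}+\jb z^{-m}$. We call a function \emph{negligible} if it is $O(\mu_0\hbar\jb z^{-\delta})$ for some $\delta>0$. Since $m>2$, a function which is $O(\jb z^{-m})$ and vanishes for $k\ge3$ is negligible.

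\begin{proposition}\label{red}
Assume \eqref{b1}, \eqref{b2}, \eqref{iso}, and let $V\in\cS^{-m}$ be real, $m>2$. There are real symbols $v_\pm\in S(\jb z^{-m})$ such that $v_\pm-V_n$ are negligible and, for small $|s|$,
\[
\xi(s;e+v_-^w,e)-C\le\xi(\oE_n+s;H,H_0)\le\xi(s;e+v_+^w,e)+C .
\]
\end{proposition}
\begin{proof}
\emph{Splitting off the end of the band.} Choose smooth $\chi,\chi_0\ge0$ with $\chi^2+\chi_0^2=1$, $\chi=0$ for $k\le1$ and $\chi=1$ for $k\ge2$. The operator $Z=1-U(1-\chi_0)U^*$ acts as $\chi_0(k)$ on the $n$-th band and as the identity on the other bands. The map $J\psi=(\chi U^*\psi,Z\psi)$ is an isometry into $L^2(\R)\oplus L^2(\R^2)$. It intertwines the resolvents of $H_0$ and of $\tilde H_0=(\oE_n+e)\oplus H_0$, so its range reduces $\tilde H_0$. Hence
\[
\xi(\cdot;H,H_0)=\xi(\cdot;\tilde H_0+JVJ^*,\tilde H_0).
\]

\emph{The off-diagonal term.} Write $\chi U^*VU\chi=\sigma^w$. By Proposition \ref{symb}, $\sigma-V_n$ is negligible. The quadratic form of $JVJ^*$ at $(f,\psi)$ is
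\[
(\sigma^wf,f)+2\operatorname{Re}(VU\chi f,Z\psi)+(VZ\psi,Z\psi).
\]
Let $\chi_1$ be a smooth cutoff equal to $0$ for $k\le2$ and to $1$ for $k\ge3$, and let $D=VU\chi-U\chi_1\sigma^w$. Since $ZU\chi_1=0$, the middle term is $2\operatorname{Re}(Df,Z\psi)$. Take $2<m'<m$ and $W=\jb{(x,y)}^{-m'}$. For Schwartz $f$,
\[
2|(Df,Z\psi)|\le(D^*W^{-1}Df,f)+(WZ\psi,Z\psi).
\]
Expand $D^*W^{-1}D$, and apply Proposition \ref{symb} to $V^2W^{-1}$, $VW^{-1}$ and $W^{-1}$. The composition formula gives $D^*W^{-1}D=\varrho^w$, where $\varrho\in S(\jb z^{m'-2m})$ is real and
\[
\varrho=(\chi-\chi^2\chi_1)^2\,(V^2W^{-1})(x_k,y)+O(\jb z^{m'-2m}\hbar).
\]
The first term vanishes for $k\ge3$, and $m'<m$, so $\varrho$ is negligible. With $v_\pm=\sigma\pm\varrho$ and $G=CW^{1/2}Z$ we obtain
\[
v_-^w\oplus(-G^*G)\le JVJ^*\le v_+^w\oplus G^*G .
\]
The operators $v_\pm^w$ are trace class and $G(H_0+1)^{-1}$ is Hilbert--Schmidt. By monotonicity and additivity, it remains to bound $\xi(E;H_0\pm G^*G,H_0)$ for $E$ near $\oE_n$.

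\emph{The other bands.} Let $T=\lim_{\delta\downarrow0}G(H_0-E-i\delta)^{-1}G^*$. Pushnitski's formula \cite[Theorem 1.2]{Pu} states that for almost every $E$
\[
\xi(E;H_0\pm G^*G,H_0)=\pm\frac1\pi\int_\R n_\mp(1;\operatorname{Re}T+t\operatorname{Im}T)\frac{dt}{1+t^2},
\]
where $n_\mp(1;A)$ is the number of eigenvalues of $\mp A$ larger than $1$. The modulus of the right side is at most $\|\operatorname{Re}T\|_2^2+\operatorname{rank}\operatorname{Im}T$.

Take $\zeta\in C_0^\infty(\R)$ equal to $1$ near $\oE_n$, whose support contains no other threshold and does not meet $E_n((-\infty,2])$. The part of $T$ which comes from $1-\zeta(H_0)$ is self-adjoint, with Hilbert--Schmidt norm bounded for $E$ near $\oE_n$. The rest is the finite sum
\[
\frac{C^2}{2\pi}\sum_{l\ne n}\int\frac{\zeta(E_l(k))}{E_l(k)-E-i0}\,(\cdot,g_l(k))\,g_l(k)\,dk,\qquad g_l(k)=W^{1/2}e^{iky}u_l(x,k).
\]
By \eqref{iso} each integral is over a compact set, on which $E_l'>0$. Since $m'>2$, the map $g_l$ is H\"older continuous of order $1/2$ with values in $L^2(\R^2)$. By the Plemelj formula, each term is uniformly bounded in trace norm and has an imaginary part of rank at most one.
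\end{proof}

\section{Local trace estimates}\label{S5}
Let $v\in S(\jb z^{-m})$ be real, with $v-V_n$ negligible. For $0<\lambda=|s|<1$ set
\[
p=e+v,\qquad P=p^w,\qquad\Gamma=\{p=s\},\qquad\mu=\lambda+\mu_0,\qquad\tau=(\mu\hbar)^{-1}.
\]
Let $\cW[p](s)=(2\pi)^{-1}\int(\one_{\{p>s\}}-\one_{\{e>s\}})\,dz$, and for $f\in C_0^\infty(\R^2)$ let
\[
\cR(f)=\Tr\big(f^w\one_{(s,\infty)}(P)\big)-\frac1{2\pi}\int_{\{p>s\}}f\,dz .
\]

Cover $\R^2$ by boxes $B_j=\{|k-k_j|<\epsilon_0\jb{k_j},\ |y-y_j|<\epsilon_0\jb{z_j}\}$, with $\epsilon_0$ small and fixed, whose concentric dilates $6B_j$ have bounded overlap. Take a partition of unity $\varphi_j\in C_0^\infty(B_j)$ which is bounded in $S(1)$ \cite[Section 18.4]{Ho}. On $6B_j$ the weights $\hbar,\mu,\tau$ are comparable to their values $\hbar_j,\mu_j,\tau_j$ at the center $z_j$. The area of $B_j$ is comparable to $\hbar_j^{-1}$, so
\begin{equation}\label{sum}
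\sum_j\hbar_j^\delta\le\sum_j\jb{z_j}^{-\delta}\le C\int\hbar\jb z^{-\delta}dz<\infty\qquad(\delta>0).
\end{equation}
Put $\Phi_N=\sum_{|z_j|\le N}\varphi_j$.

\begin{lemma}\label{weak}
As a distribution in $s$, $\cR(\Phi_N)$ converges to $\xi(s;P,e)-\cW[p](s)$ when $N\to\infty$.
\end{lemma}
\begin{proof}
The operators $\Phi_N^w$ are uniformly bounded and tend weakly to $1$. For $\varphi\in C_0^\infty(\R)$ the operator $\varphi(P)-\varphi(e)$ is trace class, so
\[
\int\xi(s;P,e)\varphi'(s)\,ds=\lim_{N\to\infty}\int\varphi'(s)\Tr\Big(\Phi_N^w\big(\one_{(s,\infty)}(P)-\one_{(s,\infty)}(e)\big)\Big)ds .
\]
Since $P$ and $e$ are bounded, $\varphi'$ can be any test function on the relevant interval. For the multiplication operator $e$ we have exactly $\Tr(\Phi_N^w\one_{(s,\infty)}(e))=(2\pi)^{-1}\int_{\{e>s\}}\Phi_N$. Finally $\int|\one_{\{p>s\}}-\one_{\{e>s\}}|\,ds=|v|$ is integrable in $z$, so dominated convergence applies to the volume terms.
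\end{proof}

A symbol is \emph{adapted} to $B_j$ if it is supported in $2B_j$ and is bounded in $S(1)$ uniformly in all parameters. The box $B_j$ is \emph{regular} if, for a fixed $c>0$,
\begin{equation}\label{reg}
|p-s|+\jb k|\partial_kp|+\jb z|\partial_yp|\ge c\mu\quad\text{on }3B_j .
\end{equation}
We write $\{p,f\}=\partial_kp\,\partial_yf-\partial_yp\,\partial_kf$.

\begin{proposition}\label{loc}
Let $f$ be adapted to $B_j$. Uniformly in $j$ and $s$:
\begin{enumerate}
\item[(a)] $|\cR(f)|\le C\hbar_j^{-1}$ and $|\cR(\tau_j\{p,f\})|\le C\hbar_j$.
\item[(b)] For $\epsilon>0$, $|\cR(f)|\le C\vol\{z\in3B_j:|p-s|<\epsilon\mu_j\}+C_\epsilon\hbar_j$.
\item[(c)] If $B_j$ is regular, then $|\cR(f)|\le C$. If moreover $f=0$ on $\Gamma$, then $|\cR(f)|\le C\hbar_j^{1/2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\sP=(P-s)/\mu_j$, so that $\|\sP\|\le C\hbar_j^{-m}$. Let $q$ be the product of $(p-s)/\mu_j$ and a cutoff supported in $6B_j$ and equal to $1$ on $5B_j$, and put $Q=q^w$. Suppose $g$ is supported in $4B_j$ and bounded in $S(1)$. Then $g$ is bounded in $S((\hbar_j/\hbar)^N)$, and the symbol of $\sP-Q$ vanishes near $\supp g$. The composition formula shows that $(\sP-Q)g^w$ has a symbol bounded in $S(\mu_j^{-1}\hbar_j^N\hbar^2)$, for every $N$. Therefore
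\begin{equation}\label{locality}
\|(\sP-Q)g^w\|_1=O(\hbar_j^\infty).
\end{equation}

In the rest of the proof we write $\hbar$ for $\hbar_j$, and take derivatives in the coordinates $\mathsf k=(k-k_j)/\jb{k_j}$, $\mathsf y=(y-y_j)/\jb{z_j}$. In these coordinates $f$ and $q$ are bounded in $C_0^\infty$, and the quantization is the semiclassical one with parameter $\hbar$. Integrals are still taken with respect to $dz$. We use the semiclassical calculus and Egorov's theorem \cite[Chapters 4 and 11]{Zw}. The first bound in (a) follows from $\|f^w\|_1\le C/\hbar$. It implies all the other bounds when $\hbar$ is bounded below, so we assume that $\hbar$ is small.

\emph{Step 1: commutators.} The symbol $\tau_j\{p,f\}$ is the Poisson bracket of $q$ and $f$ in the new coordinates. By \eqref{locality} its quantization is $\pm i\hbar^{-1}[\sP,f^w]$, up to $O(\hbar)$ in trace norm. The trace of this commutator against a bounded function of $\sP$ is zero. The integral of $\{p,f\}$ against a bounded function of $p$ is zero as well. This proves (a).

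\emph{Step 2: smooth functions of $\sP$.} For $g$ supported in $3B_j$ and bounded in $C_0^\infty$, put
\[
I_g(t)=\Tr(g^we^{it\sP}),\qquad I_g^0(t)=\frac1{2\pi}\int ge^{itq}\,dz .
\]
Fix a small $T>0$. For $|t|\le T/\hbar$, Egorov's theorem shows that $e^{itQ}g^w$ is microlocalized on the left in $4B_j$. So \eqref{locality} and Duhamel's formula give
\begin{equation}\label{duh}
I_g(t)=\Tr(g^we^{itQ})+O(|t|\hbar^\infty),\qquad|t|\le T/\hbar .
\end{equation}
Since $\{q,e^{itq}\}=0$, we have $\|Q(e^{itq})^w-(qe^{itq})^w\|\le C\hbar^2\jb t^L$ for a fixed $L\ge2$. Applying Duhamel's formula again, we get
\begin{equation}\label{short}
|I_g(t)-I_g^0(t)|\le C\hbar|t|\jb t^L .
\end{equation}
This holds for all $t$, because it is trivial for $|t|\ge T/\hbar$. If $F'$ is a Schwartz function, Fourier inversion gives
\begin{equation}\label{four}
\Tr(g^wF(\sP))-\frac1{2\pi}\int gF(q)\,dz=\frac1{2\pi}\int\widehat{F'}(t)\,\frac{I_g(t)-I_g^0(t)}{it}\,dt .
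\end{equation}
For fixed $F$ this is $O(\hbar)$.

\emph{Step 3: proof of \textup{(b)}.} Let $\psi$ be a real cutoff, supported in $3B_j$ and equal to $1$ near $\supp f$. In trace norm, $f^w=\psi^wf^w\psi^w+O(\hbar^\infty)$ and $(\psi^w)^2=(\psi^2)^w+O(\hbar)$. So for Borel functions with $|\rho|\le\rho_*\le C$ we have
\begin{equation}\label{dom}
|\Tr(f^w\rho(\sP))|\le C\Tr\big((\psi^2)^w\rho_*(\sP)\big)+C\hbar .
\end{equation}
Write $\one_{(0,\infty)}=F+\rho$, where $F$ is smooth and $|\rho|\le\rho_*$, with $\rho_*\in C_0^\infty(-\epsilon,\epsilon)$ and $\rho_*\le1$. Apply \eqref{four} to $F$ and to $\rho_*$. This proves (b), even with $\supp\psi$ in place of $3B_j$.

\emph{Step 4: decay in time.} Let $B_j$ be regular. By a partition of unity with boundedly many terms, we may assume that one of $|q|$, $|\partial_{\mathsf k}q|$, $|\partial_{\mathsf y}q|$ is bounded below on a fixed neighborhood of $\supp\psi$. In the first case Step 3 gives $\cR(f)=O(\hbar)$. The other two cases are symmetric, so suppose $|\partial_{\mathsf y}q|\ge c$. We claim that if $\supp g\subset\supp\psi$, then for all $N$
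\begin{equation}\label{long}
|I_g(t)|+|I_g^0(t)|\le C_N\hbar^{-1}\jb t^{-N},\qquad|t|\le T/\hbar .
\end{equation}
For $I_g^0$, integrate by parts. For $I_g$, Egorov's theorem gives $e^{itQ}\mathsf ke^{-itQ}-\mathsf k=\hbar t\,d^w$, where $d$ is bounded with all its derivatives and $d=\pm\partial_{\mathsf y}q+O(T+\hbar)$. For small $T$ the symbol $d$ is elliptic on $\supp g$. Hence $g^w=g_1^wd^w+O(\hbar^\infty)$ in trace norm, with $g_1$ bounded in $C_0^\infty$ and supported in $\supp g$. By cyclicity of the trace,
\[
\hbar t\Tr(g_1^wd^we^{itQ})=\Tr([\mathsf k,g_1^w]e^{itQ})=\pm i\hbar\Tr((\partial_{\mathsf y}g_1)^we^{itQ}).
\]
This gains a factor $|t|^{-1}$ without enlarging the support. Iterating and using \eqref{duh}, we obtain \eqref{long}.

\emph{Step 5: proof of \textup{(c)}.} Take a Schwartz function $\kappa\ge0$ with $\int\kappa=1$ and $\supp\hat\kappa\subset(-T,T)$. Let $F(t)=\int_{-\infty}^{t/\hbar}\kappa$, and write $\one_{(0,\infty)}(t)=F(t)+\rho(t/\hbar)$. The function $\rho$ decays rapidly and does not depend on $\hbar$. In \eqref{four} with $g=f$, use \eqref{short} for $|t|\le\hbar^{-1/(2L+2)}$ and \eqref{long} for larger $|t|$. This gives
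\begin{equation}\label{taub}
\cR(f)=\Tr(f^w\rho(\sP/\hbar))-\frac1{2\pi}\int f\rho(q/\hbar)\,dz+O(\hbar^{1/2}).
\end{equation}
Both $|\rho(t)|$ and $|t\rho(t)|$ are bounded by $\rho_*=C\kappa*\jb\cdot^{-2}$, whose Fourier transform is bounded and supported in $(-T,T)$. By \eqref{long},
\[
\Tr\big((\psi^2)^w\rho_*(\sP/\hbar)\big)\le C\hbar\int_{|t|\le T/\hbar}|I_{\psi^2}(t)|\,dt\le C .
\]
By \eqref{dom} the trace in \eqref{taub} is $O(1)$. So is the integral, because $|\partial_{\mathsf y}q|\ge c$.

If $f=0$ on $\Gamma$, then $f=gq$ with $g$ adapted and $\supp g=\supp f$. Thus $f^w=\frac12(g^w\sP+\sP g^w)+O(\hbar)$ in trace norm. Up to $O(\hbar)$, the first two terms in \eqref{taub} are then $\hbar$ times the same expressions with $g$ and $t\rho(t)$ in place of $f$ and $\rho(t)$. They are therefore $O(\hbar)$.
\end{proof}

\section{Proof of the behavior of the spectral shift function}\label{S6}
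We keep the notation of Section \ref{S5}, and set $R_m=\lambda^{-1/m}$ and $R_M=\lambda^{-1/M}$. For $K$ large we have $|v|\le\lambda/2$ on $\{|z|\ge KR_m\}$. So for small $\lambda$,
\begin{equation}\label{tail}
\text{if }|z|\ge KR_m\text{ and }s\text{ lies between }e\text{ and }p,\text{ then }s<0\text{ and }k\asymp R_M .
\end{equation}

\subsection{Geometry of the energy curve}
Let $X_K$ be the union of the disc $\{|z|\le K\}$ and of the set where both $k$ and $|z|$ belong to $[R_m/K,KR_m]\cup[R_M/K,KR_M]$. The number of boxes for which $3B_j$ meets $X_K$ is bounded independently of $\lambda$.

\begin{lemma}\label{geo}
Under the hypotheses of Theorem \ref{T1}, there are $c,K,\lambda_0>0$ with the following property. If $\lambda<\lambda_0$, $|z|\ge K$ and $|p(z)-s|\le c\mu(z)$, then at the point $z$
\begin{enumerate}
\item[(i)] $\jb k|\partial_kp|+\jb z|\partial_yp|\ge c\mu$;
\item[(ii)] $|\{p,\tau\}|\ge c$, unless $z\in X_K$.
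\end{enumerate}
If $m<M$ and \textup{(G)} is not assumed, both inequalities still hold at those of these points for which $|z|\ge KR_m$.
\end{lemma}
\begin{proof}
Suppose that the statement fails for $c=\lambda_0=1/i$ and $K=i$, for every $i$. We obtain a sequence of counterexamples with $s\to0$, $|z|\to\infty$ and $(p-s)/\mu\to0$. Along it $k\to+\infty$, since $e<0$ is nondecreasing and $v\to0$. Let $(r,\theta)$ be the polar coordinates of $z$. After extraction, $\theta$ converges to a point of $[-\frac\pi2,\frac\pi2]$, still written $\theta$, and
\[
(s,k^{-M},r^{-m})/\mu\to(\sigma_0,\sigma_1,\sigma_2),\qquad|\sigma_0|+\sigma_1+\sigma_2=1 .
\]
We show that the limit of $(k\partial_kp,r\partial_yp)/\mu$ is nonzero. We also show that either $\{p,\tau\}$ has a nonzero limit, or $k$ and $r$ are each comparable to $R_m$ or to $R_M$. This will be a contradiction.

If $V$ has a profile, then $v=r^{-m}\omega(\theta)+o(\mu_0)$ as $k\to\infty$, uniformly in $y$. By interpolation, we may apply $k\partial_k$ and $r\partial_y$ to this relation. Direct computation gives
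\[
k\partial_k\log\tau\to1+M\sigma_1+(1+m\sigma_2)\cos^2\theta,\qquad r\partial_y\log\tau\to(1+m\sigma_2)\sin\theta ,
\]
and $\{p,\tau\}=\tau\{p,\log\tau\}$ with $\tau\sim kr/\mu$.

\emph{Case 1: $\sigma_2=0$.} Here $v$ plays no role, and $\sigma_0=-\gamma\sigma_1\ne0$. Thus $k\asymp R_M$, $k\partial_kp/\mu\to M\gamma\sigma_1\ne0$ and $\{p,\tau\}\to M\gamma\sigma_1\sin\theta$. If $\sin\theta=0$, then $r\sim k\asymp R_M$.

This is the only possible case if $m>M$. It is also the only case if $m<M$ and $r/R_m\to\infty$, and then $\sin\theta\ne0$. This proves the last assertion of the lemma.

\emph{Case 2: $\sigma_2>0$ and $\cos\theta=0$.} This forces $m<M$, so $\omega(\theta)\ne0$ by (G). We have $\sigma_0=\sigma_2\omega(\theta)-\gamma\sigma_1$ and $r\partial_yp/\mu\to-m\sigma_2\omega(\theta)\sin\theta\ne0$. Moreover
\[
\{p,\tau\}\to\sin\theta\,\big(M\gamma\sigma_1(1+m\sigma_2)+m\sigma_2\omega(\theta)(1+M\sigma_1)\big).
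\]
This limit is nonzero if $\sigma_1=0$. It is also nonzero if $\sigma_0=0$, since then $\omega(\theta)>0$. Otherwise $k\asymp R_M$ and $r\asymp R_m$.

\emph{Case 3: $\sigma_2>0$ and $\cos\theta>0$.} Now $m\le M$, $k\asymp r$, and $p=r^{-m}(\omega-\nu)+o(\mu)$, a relation to which we may apply $r\partial_r$ and $\partial_\theta$. Hence $\sigma_0=\sigma_2(\omega-\nu)(\theta)$ and $r\partial_rp/\mu\to-m\sigma_0$. If $\sigma_0\ne0$, the gradient has a nonzero limit and $k\asymp r\asymp R_m$. If $\sigma_0=0$, then $\theta$ is a zero of $\omega-\nu$, which is simple by (G). In that case $\partial_\theta p/\mu\to\sigma_2(\omega-\nu)'(\theta)\ne0$ and $r\partial_r\log\tau\to m+2$, so
\[
\{p,\tau\}\to-(m+2)\,\sigma_2\cos\theta\,(\omega-\nu)'(\theta)\ne0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $v$ be one of the symbols $v_\pm$ of Proposition \ref{red}. By Lemma \ref{geo}(i), all the boxes outside a fixed compact set are regular. By Proposition \ref{loc}, we therefore have $|\cR(f)|\le C$ for every adapted $f$. We claim that
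\begin{equation}\label{claim}
|\cR(\Phi_N)|\le C\qquad\text{for }\lambda<\lambda_0\text{ and }N\ge CR_m .
\end{equation}
Let $\mathcal J$ be the set of $j$ such that $|z_j|\le N$ and $3B_j\cap X_K=\emptyset$, and let $\Phi=\sum_{j\in\mathcal J}\varphi_j$. The difference $\Phi_N-\Phi$ consists of boundedly many terms, so it suffices to bound $\cR(\Phi)$.

Each component of $\Gamma\setminus X_K$ is an integral curve of the vector field $\{p,\cdot\}$. By Lemma \ref{geo}(ii), the positive function $\tau$ is monotone along it, with speed at least $c$. So the component is not closed, and its time interval is bounded at the end towards which $\tau$ decreases. Measuring time from that end, we obtain a function $t$ on $\Gamma\setminus X_K$ such that
\[
\{p,t\}=1,\qquad|t|\le\tau/c .
\]

Let $j\in\mathcal J$, and use the coordinates of the proof of Proposition \ref{loc}. Near each of its points in $B_j$, at a fixed scale, $\Gamma$ is a graph with bounded derivatives. On it the function $t/\tau_j$ is bounded and has derivative $1$ along the Hamiltonian field of $q$. By a partition of unity there is therefore an adapted symbol $g_j$ which equals $\varphi_jt/\tau_j$ on $\Gamma$. Set
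\[
A=\Phi-\sum_{j\in\mathcal J}\tau_j\{p,g_j\}.
\]
This symbol is bounded in $S(1)$, uniformly in $s$ and $N$. On $\Gamma$ we have $\tau_j\{p,g_j\}=\varphi_j+t\{p,\varphi_j\}$, so that $A=-t\{p,\Phi\}$ there.

Thus $A$ vanishes on $\Gamma$ except at points which belong both to a box of $\mathcal J$ and to a box not in $\mathcal J$. Such a point either lies in one of the boundedly many boxes removed above, or satisfies $|z|\asymp N$. In the second case $k\asymp R_M$ by \eqref{tail}. So the exceptional points meet only boundedly many boxes. Now
\[
\cR(\Phi)=\sum_i\cR(\varphi_iA)+\sum_{j\in\mathcal J}\cR(\tau_j\{p,g_j\}).
\]
In the first sum, boundedly many terms are $O(1)$, and the others are $O(\hbar_i^{1/2})$ by Proposition \ref{loc}(c). The terms of the second sum are $O(\hbar_j)$ by Proposition \ref{loc}(a). With \eqref{sum} this proves \eqref{claim}. Lemma \ref{weak} then gives
\[
\xi(s;P,e)=\cW[p](s)+O(1).
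\]

It remains to compare $\cW[p]$ with $\cW_n$. In $\{k\le1\}$ both integrands vanish outside a fixed compact set when $\lambda$ is small. In $\{k\ge1\}$ they differ only where $|p-s|\le|v-V_n|\le C\mu\hbar\jb z^{-\delta}$. By \eqref{reg}, this set has area $O(\jb{z_j}^{-\delta})$ in a regular box $B_j$. So $\cW[p]-\cW_n=O(1)$ by \eqref{sum}, and Proposition \ref{red} finishes the proof.\qed

\subsection{Proof of Theorem \ref{T2}}
We first evaluate $\cW_n$ for $V\in\cS^{-m}$.

\emph{The case $m>M$.} Outside a fixed compact set we have $|V_n|\le|e_n|/2$. Hence $\cW_n(\lambda)=O(1)$. For $s=-\lambda$ define $R$ by $e_n(R)=-\lambda$, so that $R\sim(\gamma/\lambda)^{1/M}$. Outside the compact set, the integrand of $\cW_n$ is supported where $k\asymp R$. In that region $V_n=o(\lambda)$ and $\partial_kV_n=o(\lambda/R)$. So the curve $e_n+V_n=-\lambda$ is a graph $k=k(y)$, with $k(y)/R\to1$ uniformly. Since $e_n'\sim M\lambda/R$ along it,
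\[
\cW_n(-\lambda)=\frac1{2\pi}\int(R-k(y))\,dy+O(1),\qquad R-k(y)=\frac{R}{M\lambda}V_n(k(y),y)(1+o(1)).
\]
The integral is $O(R^{2-m}/\lambda)$, which is bounded if $m\ge M+2$. If $V$ has a profile, the substitution $y=R\tan\theta$ and dominated convergence give the limit in (ii).

\emph{The case $m\le M$.} Let $K$ be large. By \eqref{tail}, applied to $e_n$ and $V_n$, the integrand in $\{|z|\ge KR_m\}$ is supported where $k\asymp R_M$, $|y|\ge KR_m/2$ and $|e_n+\lambda|\le C|y|^{-m}$. This region therefore contributes at most
\begin{equation}\label{far}
C\int_{KR_m/2}^\infty\frac{R_M}\lambda\,y^{-m}dy\le CK^{1-m}R_mR_M\le CK^{1-m}R_m^2 .
\end{equation}
In $\{|z|\le KR_m\}$, rescale $z$ by $R_m$. For $s=\pm\lambda$, the integrand tends almost everywhere to $0$ in $\{k<0\}$, and to
\[
\one_{\{r^{-m}(\omega-\nu)>\pm1\}}-\one_{\{-r^{-m}\nu>\pm1\}}
\]
in $\{k>0\}$. Let $\lambda\to0$ and then $K\to\infty$, and integrate in polar coordinates. This gives the limits in (iii).

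\emph{Removing the smoothness.} Part (i) follows from Theorem \ref{T1} for the potentials $\pm C\jb{(x,y)}^{-m}$ and from the monotonicity of $\xi$. For (ii) and (iii), choose smooth profiles $\omega^-<\omega<\omega^+$ uniformly close to $\omega$, which satisfy (G) if $m\le M$. There are $V^\pm\in\cS^{-m}$ with these profiles such that $V^-\le V\le V^+$. Apply Theorem \ref{T1} to $V^\pm$ and use monotonicity. The limits in (ii) and (iii) are continuous functions of $\omega$ in the uniform norm, so the result follows.\qed

\subsection{Proof of Theorem \ref{T3}}
Let $s=\pm\lambda$, $R=R_m$, and let $v$ be either symbol of Proposition \ref{red}. Take $K'$ large and $\mathcal J=\{j:K'R\le|z_j|\le N\}$. By the last assertion of Lemma \ref{geo}, the proof of \eqref{claim} applies to this set. Indeed, by \eqref{tail}, the parts of $\Gamma$ where $|z|\asymp K'R$ or $|z|\asymp N$ meet boundedly many boxes. So $\sum_{j\in\mathcal J}\cR(\varphi_j)=O(1)$.

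Fix $\epsilon,\epsilon'\in(0,1)$, and divide the boxes with $|z_j|<K'R$ into three groups.
\begin{itemize}
\item If $k_j<-\epsilon R$, then $p-s\le-c$ on $3B_j$. By Proposition \ref{loc}(b) and \eqref{sum}, these boxes contribute $O(1)$.
\item By Proposition \ref{loc}(a), the boxes with $|k_j|\le\epsilon R$ contribute at most $C\epsilon R^2$.
\item The number of the other boxes is bounded in terms of $\epsilon$. On them $\mu\le C_\epsilon\lambda$ and $p=V(k,y)+o(\lambda)$. By Proposition \ref{loc}(b), they contribute at most $C\vol\{k>0,\ |V(k,y)-s|<\epsilon'\lambda\}+O(1)$.
\end{itemize}
Divide by $R^2$, and let $\lambda\to0$, $\epsilon'\to0$ and $\epsilon\to0$, in this order. By \eqref{hom} and Lemma \ref{weak}, we get $\xi(s;P,e)=\cW[p](s)+o(R^2)$.

The same splitting applies to the integral $\cW[p]$. The exterior region contributes $O(R_mR_M)=o(R^2)$, as in \eqref{far}. In the third region the integrand equals $\pm\one_{\{\pm V>\lambda\}}$ outside the set $\{|V-s|<\epsilon'\lambda\}$. Hence $\cW[p](s)=\pm N_0(\lambda,\pm V)+o(R^2)$, and Proposition \ref{red} concludes the proof.\qed

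\subsection{Proof of Proposition \ref{sharp}}
(i) By Theorem \ref{T2}, $\xi(\oE_n+\lambda)\to\infty$. So it has jumps of size at least $1$ arbitrarily close to $\lambda=0$. By Lemma \ref{geo}(i), applied to $v=\chi^2V_n$, the level sets $\{e_n+V_n=\lambda\}$ have measure zero outside a fixed compact set. They are pairwise disjoint, so their measures, and with them the jumps of $\cW_n$, tend to $0$ with $\lambda$. This proves (i).

(ii) We may assume that $\epsilon$ is nondecreasing. For $x\ge1$ let $f(x)=-e_n(a(x))$, and put
\[
Y(x)=f(x)+\int_0^\infty\cos\big(2t/\sqrt{\Lambda_n}\big)f'(x+t)\,dt .
\]
Integration by parts shows that $Y+\frac{\Lambda_n}4Y''=f$, that $Y$ is a symbol of order $-M$, and that $x^MY\to\gamma$. Choose three smooth functions:
\begin{itemize}
\item $\zeta_0$, supported in $\{x\ge1,\ |y|\le x\}$, equal to $1$ on $\{x\ge2,\ |y|\le x/2\}$, and homogeneous of degree $0$ near infinity;
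\item $\zeta$, supported in the disc with center $(1,0)$ and radius $\frac12$, and equal to $1$ on the concentric disc $\mathcal D$ of radius $\frac14$;
\item $V_*\ge0$, not identically zero, with compact support in $\{x<0\}$.
\end{itemize}
Let $\epsilon_j=\epsilon(2\cdot4^{-jm})^{m/4}$ and $s_j=\epsilon_j4^{-jm}$, and set
\[
V=\zeta_0Y+\sum_{j\ge j_0}s_j\,\zeta(4^{-j}x,4^{-j}y)+tV_* ,
\]
with $j_0$ large. Then $V\in\cS^{-m}$, and $V$ has a profile because $\epsilon_j\to0$. We have $e_n+V_n=s_j$ whenever $(x_k,y)\in4^j\mathcal D$. So $\cW_n$ has at $s_j$ a jump of at least $c\,16^j=c\,\epsilon_j^{2/m}s_j^{-2/m}$.

The eigenvalues of $H$ in the gap depend analytically on $t$, and they are strictly increasing in $t$ by unique continuation. So for all but countably many $t$, none of the points $\oE_n+s_j$ is an eigenvalue, and $\xi$ is constant near each of them. On one side of $s_j$ the difference $\xi-\cW_n$ then has modulus at least a third of the jump. Since $\epsilon_j^{2/m}/\epsilon(2s_j)\to\infty$, this proves (ii).\qed

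\subsection{Proof of Theorem \ref{T4}}
Sections \ref{S2} and \ref{S4} apply in the same way to the end $k\to-\infty$ of the $l$-th band, where $E_l-\uE_l\sim\Lambda_l\beta'|x_k|^{-M'}$. Change $(z,p,s)$ into $(-z,-p,-s)$, and use $\xi(s;P,e)=-\xi(-s;-P,-e)$. We are then in the situation of Sections \ref{S5} and \ref{S6}, with the profile $-\omega(\theta+\pi)$. This proves the first statement.

Suppose that $\uE_l=\oE_n$, so that $l\ne n$. In the proof of Proposition \ref{red}, split off both ends. That is, let $Z$ act as $\chi_0(k)$ on the $n$-th band and as $\chi_0(-k)$ on the $l$-th band, and let
\[
J\psi=\big(\chi U^*\psi,\ \chi(-\cdot)U_l^*\psi,\ Z\psi\big),
\]
where $U_l$ is the isometry of the $l$-th band. The terms which involve $Z\psi$ are treated as before. The only new term is $S=\chi U^*VU_l\chi(-\cdot)$. On the support of its kernel we have $k\ge1$ and $k'\le-1$, so $|k-k'|=|k|+|k'|$. Integration by parts in $y$ and Lemma \ref{L1} show that this kernel is a Schwartz function. With $\mathsf N=-\partial_k^2+k^2$ we have
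\[
2|(Sg,f)|\le(\mathsf N^{-2L}f,f)+(S^*\mathsf N^{2L}Sg,g).
\]
Both operators on the right have symbols in $\cS^{-4L}$, which are negligible for large $L$. They can be absorbed into the symbols $v_\pm$ of the two ends. The SSF is therefore bounded above and below, up to $O(1)$, by sums of two one-dimensional spectral shift functions. These equal $\cW_n(s)+O(1)$ and $\cW_l'(s)+O(1)$ respectively.\qed

\end{document}
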